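\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\DMan}{\mathtt{DMan}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\toto}{\rightrightarrows}

\title[Symplectic Morita equivalence and stacks]{Symplectic Morita equivalence and stacks over Dirac manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
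Villatoro proved that symplectic Morita equivalence of symplectic groupoids amounts to isomorphism of their stacks over the site of Dirac manifolds.
We give a short, self-contained proof, which includes the formulations by bibundles and by weak equivalences.
The main observation is that the stack of a groupoid embeds fully faithfully in the category of manifolds on which the groupoid acts.
A Morita bibundle can then be read off from ordinary categorical products.
\end{abstract}

\maketitle

\section{Introduction}

A Lie groupoid presents a singular space, its differentiable stack, and two groupoids present the same stack precisely when a principal bibundle joins them~\cite{BX}.
The groupoids of Poisson geometry carry multiplicative symplectic forms, and Xu's Morita theory~\cite{XuGroupoids,XuPoisson} requires the bibundle to be symplectic as well.
The ordinary stack does not see this requirement.

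In~\cite{V}, Villatoro found a stack that does.
He replaced manifolds by a site $\DMan$ of Dirac manifolds, viewed a symplectic groupoid $\cG$ as a groupoid internal to $\DMan$, and formed the stack $\B\cG$ of its principal bundles.
To compare isomorphisms of these stacks with bibundles, he transferred the theory of presentations in~\cite{BX} to the new site.
His thesis~\cite{Vthesis} carries this out through a general theory of geometric stacks over ``good'' sites.
Here we address the following question.
\begin{itemize}
\item[(Q)] Can the comparison be made directly, without developing a theory of geometric stacks over $\DMan$?
\end{itemize}
It can, because every smooth equivariant map between two objects of $\B\cG$ is already a morphism of $\B\cG$, in exactly one way.
The table shows how each of the three parts of the original proof is replaced.

\begin{center}
\small
\begin{tabular}{|l|l|l|}
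\hline
Part & In \cite{V} & Here \\
\hline
Structures internal & a gauge equation & one cancellation rule \\
to $\DMan$ & for each axiom & (Lemma~\ref{lem:cancel}) \\
\hline
Nondegeneracy & local trivializations & the moment map identity \\
on a bibundle & and leafwise forms & (Proposition~\ref{prop:symp}) \\
\hline
Stacks and & presentations and & ordinary products in $\B\cG$ \\
bibundles & 2-fiber products & (Theorem~\ref{thm:stack}) \\
\hline
\end{tabular}
\end{center}
\medskip

The paper is arranged as follows.
Section~\ref{sec:prelim} recalls the category $\DMan$ and proves the cancellation rule.
Section~\ref{sec:groupoids} uses it to describe groupoids in $\DMan$, called \emph{D-Lie groupoids}, by a single 2-form.

Section~\ref{sec:bundles} does the same for principal bundles and proves the observation above on equivariant maps.
It also treats symplectic bibundles and weak equivalences.

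Section~\ref{sec:stacks} computes products in $\B\cG$ and uses them to pass in both directions between bibundles and isomorphisms of stacks.
This completes the proof of the main theorem of~\cite{V}.

\begin{theorem}[Villatoro]\label{thm:main}
For symplectic groupoids $\cG$ and $\cH$, the following conditions are equivalent.
\begin{enumerate}[(1)]
\item There is a symplectic Morita equivalence between $\cG$ and $\cH$.
\item The stacks $\B\cG$ and $\B\cH$ over $\DMan$ are isomorphic.
\item As D-Lie groupoids, $\cG$ and $\cH$ admit a principal bibundle.
\item There are weak equivalences of D-Lie groupoids $\cG\leftarrow\cK\to\cH$ with $\cK$ a pre-symplectic groupoid.
\end{enumerate}
\end{theorem}

We take definitions from~\cite{V}, but no results.
The only outside inputs are the elementary facts on Dirac structures, principal bundles and symplectic groupoids stated in Sections~\ref{sec:prelim} and~\ref{sec:groupoids}.
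The infinitesimal results of~\cite{V} are not treated.

Several ingredients are borrowed.
The descriptions by characteristic forms in Propositions~\ref{prop:groupoids} and~\ref{prop:bundles}, and the groupoid $\cK$, are Villatoro's.
Viewing a groupoid as a monoid among spans goes back to B\'enabou~\cite{Benabou}.
The moment map identity comes from Mikami and Weinstein~\cite{MW}, and we derive it as Xu does in~\cite[Section~3.1]{XuMomentum}.
We claim no novelty for its consequences in Proposition~\ref{prop:symp}: the Dirac relation there is familiar from dual pairs~\cite{FM}, and a nondegeneracy lemma for bibundles also appears in~\cite[Lemma~6.3]{AKR}.
Transporting Hamiltonian spaces along a bibundle is due to Xu~\cite{XuGroupoids,XuMomentum}, and bibundles are compared with spans of 1-shifted symplectic groupoids in~\cite[Theorem~2.38]{CZ}.
The idea that a fiber product over a stack is an ordinary product of families goes back to Mumford~\cite{Mumford}.
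Our contribution is Proposition~\ref{prop:full}, its use together with such products, and the reduction of the gauge computations to Lemma~\ref{lem:cancel}.

\section{Preliminaries}\label{sec:prelim}

Manifolds may be taken to be Hausdorff or not, provided one convention is used throughout.

\subsection{Dirac structures}

A Dirac structure on $X$ is a Lagrangian subbundle $L_X\subset TX\oplus T^*X$ closed under the Courant bracket.
Pullback along a smooth map $f$ and gauge transformation by a 2-form $\beta$ are defined pointwise by
\[
f^*L=\{v\oplus f^*\eta : df(v)\oplus\eta\in L\},\qquad
L+\beta=\{v\oplus(\eta+\iota_v\beta) : v\oplus\eta\in L\}.
\]
These formulas give $(fk)^*L=k^*f^*L$ and $f^*(L+\beta)=f^*L+f^*\beta$.
They also show that $f^*L$ determines $L$ when $f$ is a surjective submersion.
If $L$ is a Dirac structure, then so are its pullbacks along submersions and its gauge transforms by closed forms~\cite{Bursztyn}.

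\subsection{The category \texorpdfstring{$\DMan$}{DMan}}

The objects of $\DMan$ are manifolds with a Dirac structure.
A morphism $(f,\beta)\colon Y\to X$ is a smooth map $f$ with a closed 2-form $\beta$ on $Y$ such that $f^*L_X=L_Y+\beta$.
We call it a \emph{lift} of $f$, with \emph{gauge part} $\beta$.
Composition is $(f,\beta)(k,\kappa)=(fk,\,k^*\beta+\kappa)$, so every lift of a diffeomorphism is invertible.

\begin{lemma}\label{lem:cancel}
Let $(f,\beta)\colon Y\to X$ and $(f',\beta')\colon Y'\to X$ be morphisms, and let $k\colon Y\to Y'$ be a smooth map with $f'k=f$.
Then exactly one lift of $k$ satisfies $(f',\beta')(k,\kappa)=(f,\beta)$.
In particular, two lifts of a smooth map are equal if they agree after composition with some morphism out of their codomain.
\end{lemma}

\begin{proof}
The equation forces $\kappa=\beta-k^*\beta'$.
This form is closed, and
\[
k^*L_{Y'}=k^*(f'^*L_X-\beta')=f^*L_X-k^*\beta'=L_Y+\kappa. \qedhere
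\]
\end{proof}

Suppose that in this situation $f$ or $f'$ is a submersion.
The fiber product in $\DMan$ is the manifold $Y\times_XY'$ with the Dirac structure
\[
\pr_1^*L_Y-\pr_2^*\beta'=\pr_2^*L_{Y'}-\pr_1^*\beta
\]
and the projections $(\pr_1,\pr_2^*\beta')$ and $(\pr_2,\pr_1^*\beta)$.
Its universal property follows from the smooth one by Lemma~\ref{lem:cancel}.

\subsection{Lie groupoids and their bundles}

Let $\cG\toto M$ be a Lie groupoid with source $s$, target $t$ and unit map $u$.
A \emph{$\cG$-manifold} is a manifold $Q$ with a map $t\colon Q\to M$ and a left action $gq$, defined when $s(g)=t(q)$.
Equivariant maps are required to commute with $t$.
We call $Q$ a \emph{principal bundle} over $X$ if it has an invariant surjective submersion $s\colon Q\to X$ such that $(g,q)\mapsto(gq,q)$ is a diffeomorphism $\cG\times_MQ\to Q\times_XQ$.
For example, $s\colon\cG\to M$ is a principal bundle.

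Letters such as $g,h,p,q$ will denote both points and the corresponding projections out of a fiber product.
Thus $(gq)^*\alpha$ is the pullback of a form $\alpha$ by the action map.

A local section $e\colon U\to Q$ of $s$ identifies $Q|_U$ with $\cG\times_{s,te}U$.
This has three standard consequences.
\begin{enumerate}[(B1)]
\item An equivariant map of principal bundles covers a smooth map $f$ of bases.
Locally it has the form $(g,x)\mapsto(g\,c(x),f(x))$, so it is a diffeomorphism if $f$ is.
\item If a form $\alpha$ on $Q$ satisfies $(gq)^*\alpha=q^*\alpha$, then $\alpha=s^*\beta$ for a unique form $\beta$ on $X$.
Locally $\beta=e^*\alpha$.
\item Let $P$ be a $\cG$-manifold for which $t$ is a submersion.
With the diagonal action, $P\times_{t,t}Q$ is a principal bundle over its orbit space $Z$.
Each orbit above $U$ contains exactly one point $(p,e(x))$, so $Z$ has the charts $Z|_U\cong P\times_{t,te}U$.
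In particular, $Z\to X$ is a submersion.
\end{enumerate}

Let $\cH\toto N$ be another Lie groupoid.
A \emph{principal $(\cG,\cH)$-bibundle} is a manifold $P$ with commuting actions making $s\colon P\to N$ a principal left $\cG$-bundle and $t\colon P\to M$ a principal right $\cH$-bundle.
Its \emph{opposite} $\bar P$ is the $(\cH,\cG)$-bibundle obtained by exchanging $s$ with $t$ and setting $h\cdot p\cdot g=g^{-1}ph^{-1}$.

\section{Groupoids in \texorpdfstring{$\DMan$}{DMan}}\label{sec:groupoids}

Groupoids, bundles and bibundles all rest on the same kind of diagram, so we treat that diagram first.

\begin{definition}
A \emph{span} from $X$ to $M$ is a diagram
\[
M\xleftarrow{\ (t,\tau)\ }Q\xrightarrow{\ (s,\sigma)\ }X
\]
in $\DMan$ with $s$ a submersion.
Its \emph{characteristic form} is $\omega=\tau-\sigma$.
\end{definition}

The form $\omega$ is closed and satisfies
\begin{equation}\label{eq:dirac}
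t^*L_M=s^*L_X+\omega.
\end{equation}
Conversely, a smooth diagram with $s$ a submersion and with a closed form satisfying~\eqref{eq:dirac} becomes a span on setting $L_Q=s^*L_X$, $\sigma=0$ and $\tau=\omega$.
Spans compose by fiber product.
By the formulas for the projections, $Q\times_XR$ has characteristic form $\pr_1^*\omega_Q+\pr_2^*\omega_R$.

\begin{lemma}\label{lem:span}
Let $Q$ be a span from $X$ to $M$ and $Q'$ a span from $X'$ to $M'$.
Let $(f,\beta)\colon X\to X'$ and $(l,\gamma)\colon M\to M'$ be morphisms, and let $k\colon Q\to Q'$ be a smooth map with $sk=fs$ and $tk=lt$.
These two equations hold in $\DMan$ for some lift of $k$ if and only if
\[
k^*\omega'=\omega+t^*\gamma-s^*\beta,
\]
and the lift is then unique.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cancel}, exactly one lift satisfies the first equation.
Its gauge part is $\kappa=\sigma+s^*\beta-k^*\sigma'$.
The second equation reads $\kappa+k^*\tau'=\tau+t^*\gamma$, which is the stated condition.
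\end{proof}

We call such a lift a \emph{map of spans}.
Taking $k=\id$ shows that changing $\sigma$ while keeping $\omega$ changes a span only by a canonical isomorphism.
We therefore specify spans, and the structures built on them, by their characteristic forms.

\subsection{D-Lie groupoids and their morphisms}

Following~\cite{V}, a \emph{D-Lie groupoid} is a groupoid internal to $\DMan$ whose source and target are submersions.
Morphisms are internal functors.

\begin{proposition}\label{prop:groupoids}
\leavevmode
\begin{enumerate}[(a)]
\item A D-Lie groupoid amounts to a Lie groupoid $\cG\toto M$, a Dirac structure $L_M$, and a closed 2-form $\Omega$ on $\cG$ such that
\[
t^*L_M=s^*L_M+\Omega,\qquad (gh)^*\Omega=g^*\Omega+h^*\Omega.
\]
\item A morphism $\cK\to\cG$ amounts to a Lie groupoid morphism $F$ and a lift $(f,\beta)$ of its map on objects such that
\begin{equation}\label{eq:morphism}
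F^*\Omega_\cG=\Omega_\cK+t^*\beta-s^*\beta.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The axioms on sources and targets say that multiplication, unit and inversion are maps of spans into $\cG$.
Their domains have characteristic forms $g^*\Omega+h^*\Omega$, $0$ and $-\Omega$.
By Lemma~\ref{lem:span}, the lifts exist, uniquely, if and only if
\[
(gh)^*\Omega=g^*\Omega+h^*\Omega,\qquad u^*\Omega=0,\qquad (g^{-1})^*\Omega=-g^*\Omega.
\]
The last two equations follow from the first by restriction to pairs $(1_x,1_x)$ and $(g,g^{-1})$.

Each of the associativity, unit and inverse laws equates two morphisms into $\cG$.
By the axioms already imposed, these have the same composite with $s$.
By Lemma~\ref{lem:cancel}, the law therefore holds as soon as it holds for the underlying smooth maps.
This proves (a).
In (b), Lemma~\ref{lem:span} gives the lift of $F$, and Lemma~\ref{lem:cancel} makes it compatible with multiplication in the same way.
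\end{proof}

\subsection{Symplectic groupoids}

Let $\Omega$ be a closed 2-form on a Lie groupoid $\cG\toto M$ which is \emph{multiplicative}, meaning that $(gh)^*\Omega=g^*\Omega+h^*\Omega$.
For $a\in A=\ker ds|_M$, put $\rho(a)=dt(a)$ and $\mu(a)=u^*(\iota_a\Omega)$, and let
\begin{equation}\label{eq:LM}
L_M=\{\rho(a)\oplus\mu(a) : a\in A\}.
\end{equation}
The groupoid is \emph{pre-symplectic}~\cite{BCWZ} if $\dim\cG=2\dim M$ and $\ker\Omega\cap\ker ds\cap\ker dt=0$ along the units.
In that case~\eqref{eq:LM} is the Dirac structure that it integrates.

The groupoid is \emph{symplectic} if $\Omega$ is nondegenerate.
It is classical~\cite{CDW} that $\mu\colon A\to T^*M$ is then an isomorphism, so that $\dim\cG=2\dim M$, and that $L_M$ is the graph of a Poisson structure.
The data $(L_M,\Omega)$ make $\cG$ a D-Lie groupoid.
Indeed, the equation $t^*L_M=s^*L_M+\Omega$ is the case $P=\cG$ of Proposition~\ref{prop:symp} below, whose proof does not assume it.

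\section{Principal bundles and Morita equivalence}\label{sec:bundles}

Throughout, $\cG\toto M$ and $\cH\toto N$ are D-Lie groupoids.

\subsection{Principal bundles}

Principal bundles, their morphisms and principal bibundles are defined by the diagrams of Section~\ref{sec:prelim}, now read in $\DMan$.
They too are described by characteristic forms.

\begin{proposition}\label{prop:bundles}
\leavevmode
\begin{enumerate}[(a)]
\item A principal $\cG$-bundle over a Dirac manifold $X$ amounts to a smooth principal bundle $Q\to X$ with a closed 2-form $\omega$ satisfying~\eqref{eq:dirac} and
\begin{equation}\label{eq:left}
(gq)^*\omega=g^*\Omega_\cG+q^*\omega.
\end{equation}
\item A morphism $(Q,\omega)\to(Q',\omega')$ amounts to a smooth equivariant map $k$ and a lift $(f,\beta)$ of the induced map of bases such that
\begin{equation}\label{eq:bundlemap}
\omega-k^*\omega'=s^*\beta.
\end{equation}
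\item A principal $(\cG,\cH)$-bibundle amounts to a smooth principal bibundle $P$ with a closed 2-form $\omega$ satisfying $t^*L_M=s^*L_N+\omega$ and
\begin{equation}\label{eq:bi}
(gp)^*\omega=g^*\Omega_\cG+p^*\omega,\qquad (ph)^*\omega=p^*\omega+h^*\Omega_\cH.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Actions and bundle morphisms must be maps of spans, so Lemma~\ref{lem:span} gives the displayed equations.
The remaining axioms are associativity, the unit law, equivariance and commutation of the actions.
Each equates two morphisms with the same composite with $s$, so Lemma~\ref{lem:cancel} reduces it to its smooth version.
Principality reduces to its smooth version because lifts of diffeomorphisms are invertible.
\end{proof}

The next statement is the key to the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:full}
Let $(Q,\omega)\to X$ and $(Q',\omega')\to X'$ be principal $\cG$-bundles.
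Every smooth equivariant map $k\colon Q\to Q'$ underlies exactly one morphism of principal bundles.
\end{proposition}

\begin{proof}
Let $f\colon X\to X'$ be the induced map.
Both $\omega$ and $k^*\omega'$ satisfy~\eqref{eq:left}, so $\Omega_\cG$ cancels in their difference.
By (B2), exactly one form $\beta$ satisfies~\eqref{eq:bundlemap}, and it is closed.
Applying~\eqref{eq:dirac} to $Q'$ and then to $Q$ gives
\[
s^*f^*L_{X'}=k^*(t^*L_M-\omega')=t^*L_M-k^*\omega'=s^*(L_X+\beta).
\]
Since $s$ is a surjective submersion, $f^*L_{X'}=L_X+\beta$.
\end{proof}

\subsection{Bibundles}

If $(P,\omega)$ satisfies~\eqref{eq:bi}, then so does $(\bar P,-\omega)$, because inversion changes the sign of a multiplicative form.
Hence the opposite of a principal bibundle of D-Lie groupoids is again one.

For symplectic groupoids, a \emph{symplectic Morita equivalence}~\cite{XuGroupoids} is a smooth principal bibundle with a symplectic form for which the graphs of both actions are Lagrangian.
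The graphs have half the ambient dimension, so the condition on them is exactly~\eqref{eq:bi}.

\begin{proposition}\label{prop:symp}
Let $P$ be a smooth principal bibundle between symplectic groupoids, and let $\omega$ be a 2-form on $P$ satisfying~\eqref{eq:bi}.
Then $\omega$ is nondegenerate and $t^*L_M=s^*L_N+\omega$.
\end{proposition}

\begin{proof}
Fix $p\in P$.
For $a\in A_{t(p)}$, let $a_P\in T_pP$ be the image of $(a,0)$ under the differential of the left action.
Then $dt(a_P)=\rho(a)$, and by principality $a\mapsto a_P$ is an isomorphism onto $\ker ds$.
Evaluating the first equation of~\eqref{eq:bi} on $(a,0)$ and $(du\,dt\,z,\,z)$, for $z\in T_pP$, gives the moment map identity
\begin{equation}\label{eq:moment}
\iota_{a_P}\omega=t^*\mu(a).
\end{equation}

Let $z\in\ker\omega$.
As $\mu$ is onto, \eqref{eq:moment} gives $dt(z)=0$.
The same argument for $\bar P$ gives $ds(z)=0$.
So $z=a_P$ for some $a$, and $t^*\mu(a)=0$.
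Since $t$ is a submersion and $\mu$ is injective, $z=0$.

By~\eqref{eq:LM}, the space $t^*L_M$ consists of the elements $(a_P+w)\oplus t^*\mu(a)$ with $w\in\ker dt$.
Applying~\eqref{eq:moment} to $P$ and to $\bar P$, we obtain
\begin{align*}
t^*L_M&=\{(v+w)\oplus\iota_v\omega : v\in\ker ds,\ w\in\ker dt\},\\
s^*L_N&=\{(v+w)\oplus(-\iota_w\omega) : v\in\ker ds,\ w\in\ker dt\}.
\end{align*}
Gauge transformation by $\omega$ turns the second line into the first.
\end{proof}

Comparing with Proposition~\ref{prop:bundles}(c), we get:

\begin{corollary}\label{cor:symp}
Between symplectic groupoids, symplectic Morita equivalences are the same as principal bibundles of D-Lie groupoids. \qed
\end{corollary}

\subsection{Weak equivalences}

Let $\cK\toto Y$ be a D-Lie groupoid, and let $F\colon\cK\to\cG$ be a morphism covering $(f,\beta)$.
Composing the span $\cG$ with the span $M\leftarrow Y\to Y$ whose legs are $(f,\beta)$ and the identity gives
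\[
P_F=\cG\times_{s,f}Y,\qquad \omega=g^*\Omega_\cG+y^*\beta.
\]
It carries the actions $g'(g,y)k=(g'gF(k),s(k))$, and the left action is principal.
Both equations of~\eqref{eq:bi} hold: the first by multiplicativity of $\Omega_\cG$, and the second by multiplicativity and~\eqref{eq:morphism}.

The morphism $F$ is a \emph{weak equivalence} if $P_F$ is a principal $(\cG,\cK)$-bibundle.
By what we just checked, this is a condition on the underlying Lie groupoid morphism alone.
It holds when $f$ is a surjective submersion and $\cK$ is the pullback groupoid $Y\times_M\cG\times_MY$.
In that case, points $(g,y)$ and $(g',y')$ with $t(g)=t(g')$ are related by the unique arrow $(y,g^{-1}g',y')$.

\begin{proposition}\label{prop:weak}
Let $(P,\omega)$ be a principal bibundle between symplectic groupoids $\cG$ and $\cH$.
Then there are weak equivalences $\cG\leftarrow\cK\to\cH$, where $\cK\toto P$ is a pre-symplectic groupoid equipped with the Dirac structure that it integrates.
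\end{proposition}

\begin{proof}
Let $\cK$ be the pullback of $\cH$ along $s\colon P\to N$.
Its arrows $q\to p$ are the triples $(p,h,q)$ with $h\colon s(q)\to s(p)$.
Put $L_P=s^*L_N$ and $\Omega_\cK=h^*\Omega_\cH$.
The equations of Proposition~\ref{prop:groupoids}(a) for $\cK$ are pullbacks of those for $\cH$.
So $\cK$ is a D-Lie groupoid, and $h\colon\cK\to\cH$ is a weak equivalence covering $(s,0)$.

Define $g\colon\cK\to\cG$ by $gq=ph$.
As both actions are principal and they commute, $(p,h,q)\mapsto(p,g,q)$ identifies $\cK$ with the pullback of $\cG$ along $t\colon P\to M$.
Applying~\eqref{eq:bi} to $gq=ph$ gives
\[
g^*\Omega_\cG=\Omega_\cK+p^*\omega-q^*\omega.
\]
This is~\eqref{eq:morphism} for the morphism $(t,\omega)\colon P\to M$, so $g$ is a weak equivalence too.

Finally, $\dim\cK=2\dim P$ because $\dim\cH=2\dim N$.
The algebroid of $\cK$ consists of the vectors $(v,b,0)$ with $b$ in the algebroid of $\cH$ and $ds(v)=\rho(b)$.
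The map $\rho\oplus\mu$ of $\cK$ sends such a vector to $v\oplus s^*\mu(b)$.
This map is injective, so $\cK$ is pre-symplectic.
Its image is $s^*L_N=L_P$.
\end{proof}

\section{Stacks over \texorpdfstring{$\DMan$}{DMan}}\label{sec:stacks}

Let $\B\cG$ be the category of principal $\cG$-bundles over all Dirac manifolds, with the functor $\pi\colon\B\cG\to\DMan$ that takes bases.
An \emph{isomorphism} $\B\cH\to\B\cG$ is an equivalence of categories commuting with $\pi$.
The topology on $\DMan$ and the descent property of $\B\cG$ do not enter this definition, and we will not use them.

\subsection{Products}

Proposition~\ref{prop:full} says that the forgetful functor from $\B\cG$ to $\cG$-manifolds is fully faithful.
This makes products easy to find.

\begin{lemma}\label{lem:product}
Let $P\to N$ and $Q\to X$ be objects of $\B\cG$, and assume that $t\colon P\to M$ is a submersion.
Then they have a product $P\sqcap Q$ in $\B\cG$, given by $P\times_{t,t}Q$ with the diagonal action.
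Under $\pi$, its two projections give a span
\[
N\xleftarrow{\ (t,\omega_Z)\ }Z\xrightarrow{\ (s,0)\ }X,\qquad t[p,q]=s(p),\quad s[p,q]=s(q),
\]
where $[p,q]\in Z$ denotes the orbit of $(p,q)$ and
\begin{equation}\label{eq:Z}
[p,q]^*\omega_Z=q^*\omega_Q-p^*\omega_P.
\end{equation}
\end{lemma}

\begin{proof}
By (B3), $P\times_{t,t}Q\to Z$ is a smooth principal bundle and $Z\to X$ is a submersion.
Give $Z$ the pullback of $L_X$, and give the total space the form $q^*\omega_Q$.
Equations~\eqref{eq:dirac} and~\eqref{eq:left} are pullbacks of those for $Q$, so we have an object of $\B\cG$.
It is the product of $P$ and $Q$ among all $\cG$-manifolds, hence also in $\B\cG$ by Proposition~\ref{prop:full}.
The gauge parts are given by~\eqref{eq:bundlemap}.
\end{proof}

\begin{example}\label{ex:unit}
Take for $P$ the bundle $s\colon\cG\to M$, with the form $\Omega_\cG$.
The map $[g,q]\mapsto g^{-1}q$ identifies $Z$ with $Q$, and~\eqref{eq:left} gives $\omega_Z=\omega_Q$.
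So the span lying under $\cG\leftarrow\cG\sqcap Q\to Q$ is the span $M\leftarrow Q\to X$ itself.
\end{example}

\subsection{Isomorphisms and bibundles}

\begin{theorem}\label{thm:stack}
For D-Lie groupoids $\cG$ and $\cH$, a principal $(\cG,\cH)$-bibundle exists if and only if $\B\cG$ and $\B\cH$ are isomorphic.
\end{theorem}

\begin{proof}
$(\Rightarrow)$
Let $(P,\omega)$ be a principal bibundle, regarded as an object of $\B\cG$ over $N$.
For $Q\to X$ in $\B\cG$, let $\Psi(Q)$ be the span $Z$ of Lemma~\ref{lem:product}, with the $\cH$-action $h[p,q]=[ph^{-1},q]$.
In the charts of (B3) it is a pullback of $\bar P\to M$, so it is a smooth principal $\cH$-bundle over $X$.
Equation~\eqref{eq:dirac} holds because $Z$ is a span.
Equation~\eqref{eq:left} follows from~\eqref{eq:Z}, since $(ph^{-1})^*\omega=p^*\omega-h^*\Omega_\cH$.
Thus $\Psi(Q)$ is an object of $\B\cH$.

A morphism $k\colon Q\to Q'$ over $(f,\beta)$ induces the equivariant map $[p,q]\mapsto[p,k(q)]$.
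By~\eqref{eq:bundlemap} and~\eqref{eq:Z}, this is a morphism over the same $(f,\beta)$.
So $\Psi\colon\B\cG\to\B\cH$ is a functor commuting with $\pi$.
In the same way, $(\bar P,-\omega)$ gives $\bar\Psi\colon\B\cH\to\B\cG$.

The formula $[gp,[p,q]]\mapsto gq$ defines a natural equivariant map $\bar\Psi\Psi(Q)\to Q$.
It covers the identity of $X$, so it is a diffeomorphism by (B1).
It preserves characteristic forms, since
\[
(q^*\omega_Q-p^*\omega)+(gp)^*\omega=q^*\omega_Q+g^*\Omega_\cG=(gq)^*\omega_Q.
\]
Hence $\bar\Psi\Psi\cong\id$ over $\DMan$, and by symmetry $\Psi\bar\Psi\cong\id$.

\smallskip
$(\Leftarrow)$
Since bibundles have opposites, we may assume that the isomorphism goes in the direction $\Phi\colon\B\cH\to\B\cG$.
Put $(P,\omega)=\Phi(\cH)$, a principal $\cG$-bundle over $N$.
The functor $\Phi$ preserves products, and it leaves bases and the morphisms between them unchanged.
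We use these two facts to construct the right action.

\emph{Step 1: $t\colon P\to M$ is a surjective submersion.}
Choose $Q$ in $\B\cH$ with $\Phi(Q)\cong\cG$.
By Example~\ref{ex:unit}, the projection $\cH\sqcap Q\to Q$ covers the map $s$ of $Q$, which is a surjective submersion.
Its image under $\Phi$ is isomorphic to the projection $\cG\sqcap P\to\cG$.
By the same example, this projection covers $t\colon P\to M$.

\emph{Step 2: the division map.}
By Step 1 and Lemma~\ref{lem:product}, the double and triple products of $P$ exist and are fiber products over $M$.
They are identified, compatibly with all projections, with the images under $\Phi$ of the double and triple products of $\cH$.

By Example~\ref{ex:unit}, the base of $\cH\sqcap\cH$ is $\cH$, and its projections cover $(t,\Omega_\cH)$ and $(s,0)$.
We therefore obtain a principal $\cG$-bundle $\delta\colon P\times_{t,t}P\to\cH$ whose two projections to $P$ cover these same morphisms.
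Writing~\eqref{eq:bundlemap} for both projections and subtracting, we find
\begin{equation}\label{eq:delta}
t\delta(p,q)=s(p),\qquad s\delta(p,q)=s(q),\qquad q^*\omega-p^*\omega=\delta^*\Omega_\cH.
\end{equation}
The three projections $\cH\sqcap\cH\sqcap\cH\to\cH\sqcap\cH$ cover the maps $d_{ij}[h_1,h_2,h_3]=h_i^{-1}h_j$, which satisfy $d_{12}d_{23}=d_{13}$.
The corresponding projections for $P$ cover the same maps, so
\begin{equation}\label{eq:cocycle}
\delta(p,q)\,\delta(q,r)=\delta(p,r).
\end{equation}
In particular, $\delta(p,p)$ is a unit.

\emph{Step 3: the action.}
The map
\[
P\times_{t,t}P\longrightarrow P\times_{s,t}\cH,\qquad (p,q)\longmapsto(p,\delta(p,q)),
\]
is an equivariant map of principal $\cG$-bundles covering the identity of $\cH$.
It is a diffeomorphism by (B1).
Write its inverse as $(p,h)\mapsto(p,ph)$.
By~\eqref{eq:delta} and~\eqref{eq:cocycle} this is a right action of $\cH$, and it commutes with the left action because $\delta$ is $\cG$-invariant.
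By construction and Step 1, it makes $t\colon P\to M$ a principal bundle.
The last equation in~\eqref{eq:delta} becomes $(ph)^*\omega=p^*\omega+h^*\Omega_\cH$.
The other conditions of Proposition~\ref{prop:bundles}(c) hold because $P$ is an object of $\B\cG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:symp} gives $(1)\Leftrightarrow(3)$, Theorem~\ref{thm:stack} gives $(2)\Leftrightarrow(3)$, and Proposition~\ref{prop:weak} gives $(3)\Rightarrow(4)$.
If (4) holds, the two weak equivalences give principal bibundles between $\cK$ and each of $\cG$ and $\cH$.
Theorem~\ref{thm:stack} then yields $\B\cG\cong\B\cK\cong\B\cH$, which is (2).
\end{proof}

\end{document}
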